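\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[top=2.7cm,bottom=2.7cm,left=3.2cm,right=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ovk}{\overline\kappa}
\newcommand{\orb}{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Structure of singular $\Q$-homology planes]{Singular $\Q$-homology planes.\\ A short proof of the structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Palka's theorem that a $\Q$-homology plane with a non-quotient singular point is a finite quotient of a cone. The Bogomolov--Miyaoka--Yau inequality is an equality for such a plane, and one extremal contraction of the log minimal model then yields a $\C^*$-ruling with irreducible fibers. The argument applies to every normal affine surface of Euler characteristic at most one. Combined with the earlier results on planes with quotient singularities, it gives Palka's structure theorem for planes whose smooth locus is not of general type.
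\end{abstract}

\maketitle

The ground field is $\C$ throughout.

\section{Main results}

A normal algebraic surface $S'$ is called a \emph{$\Q$-homology plane} if $H_i(S',\Q)=0$ for all $i>0$. It is \emph{logarithmic} if it has only quotient singularities. We write $S_0$ for its smooth locus and $\ovk$ for the logarithmic Kodaira dimension, computed on a resolution if the surface is singular. The plane is \emph{exceptional} if $\ovk(S_0)\leq 1$ and $S_0$ has no $\C^1$-ruling and no $\C^*$-ruling. The early theory dealt with logarithmic planes (see \cite{Miy}). Arbitrary singularities were treated by Palka, who obtained the following two theorems \cite[1.1, 1.2]{Pal}.

\begin{theorem}\label{thm:structure}
Let $S'$ be a singular $\Q$-homology plane.
\begin{enumerate}[(1)]
\item $S'$ is affine and is birational to a ruled surface.
\item If $\ovk(S_0)\leq 1$, then one of the following holds.
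\begin{enumerate}[(a)]
\item $S'$ is logarithmic and has a $\C^1$-ruling or a $\C^*$-ruling.
\item $S'$ is not logarithmic, or $S'\cong\C^2/G$ with $G<GL(2,\C)$ finite, small and non-cyclic. In both cases some $\C^*$-ruling of $S_0$ does not extend to $S'$.
\item $S'$ is one of the two exceptional singular planes. For these $\ovk(S')=\ovk(S_0)=0$, each is a quotient of a smooth exceptional plane, and the singular locus is a single point, of type $A_1$ for one and $A_2$ for the other.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{Pin}, an \emph{affine cone} over a smooth projective curve $\wt B$ is a surface $\Spec\bigoplus_{n\geq0}H^0(\wt B,L^n)$ with $L$ ample. It is the total space of $L^{-1}$ with the zero section contracted to the \emph{vertex}. Its \emph{lines} are the images of the fibers.

\begin{theorem}\label{thm:cone}
Let $S'$ be a non-logarithmic $\Q$-homology plane. Then $S'\cong V/G$, where $V$ is an affine cone over a smooth projective curve and $G$ is a finite group which permutes the lines of $V$ and acts freely away from the vertex. In addition:
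\begin{enumerate}[(i)]
\item $S'$ has exactly one singular point and is contractible,
\item $S_0$ has exactly one $\C^*$-ruling $S_0\to B$, and this ruling does not extend to $S'$,
\item $\ovk(S')=-\infty$ and $\ovk(S_0)\in\{0,1\}$,
\item $S'$ has only one minimal normal completion. Its boundary consists of a copy of $B$ with disjoint rational chains attached. If $S'$ is rational, the boundary is a rational tree with exactly one branching component.
\end{enumerate}
\end{theorem}

Logarithmic planes are rational \cite{GPS}, so Theorem \ref{thm:cone} covers all non-rational planes. The last assertion of (iv) is stated in \cite{Pal} without the rationality assumption. The assumption is needed, since the cone over a smooth plane cubic is completed by an elliptic curve.

The main work in \cite{Pal} is the non-logarithmic case. There a $\C^*$-ruling is found by going through the values of $\ovk(S_0)$. This uses the structure theorems for open surfaces, Fujita's list of boundaries in Kodaira dimension zero \cite{Fuj82} and the classification of exceptional planes \cite{PalE}. A case analysis of a singular fiber then shows that the ruling does not extend.

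Our proof of Theorem \ref{thm:cone} uses none of these classifications, does not split according to the Kodaira dimension and meets no reducible fibers. It rests on the log minimal model program for surfaces, the Bogomolov--Miyaoka--Yau (BMY) inequality and the elementary Lemma \ref{lem:curve}, which is applied twice. In section \ref{sec:topology} the lemma shows that the minimal model program leaves $S_0$ untouched. In section \ref{sec:nonlog} it shows that, after a perturbation of the boundary, the next extremal contraction is the required ruling. Once $S'$ is known to be affine, only the inequality $\chi(S')\leq1$ is used. Hence \emph{Theorem \ref{thm:cone} holds for every normal affine surface with $\chi\leq 1$ having a non-quotient singular point.}

We deduce Theorem \ref{thm:structure} at the very end. For its logarithmic part we quote three earlier results, which \cite{Pal} quotes too: rationality, the Miyanishi--Tsunoda theorem and the list of logarithmic exceptional planes. We do not reprove them.

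Several ingredients are known. The proof of affineness is Fujita's argument \cite[2.4]{Fuj82}, as it is in \cite{Pal}. Lemma \ref{lem:curve} is a form of the usual description of curves contracted during minimalization \cite[Ch.~2, \S3]{Miy}. The BMY inequality is used to count singular points in \cite[3.3]{Pal} and \cite{GKMR}. The idea of perturbing a disconnected boundary to get a $\PP^1$-fibration comes from Shokurov's connectedness theorem (see \cite[\S3.3]{Pro}). The description of the coordinate ring and of the covering cone follows Dolgachev, Pinkham and Demazure (see \cite{Pin}). The simplification lies in the direct passage from the BMY equality to the ruling, in Propositions \ref{prop:model} and \ref{prop:ruling}.

\tableofcontents

\section{Preliminaries}

\subsection{Divisors and pairs}\label{ssec:pairs}

A \emph{$\C^1$-ruling} (\emph{$\C^*$-ruling}) is a morphism onto a smooth curve with general fiber $\C^1$ (resp.\ $\C^*$). Rulings differing by an isomorphism of the base are identified. A \emph{normal completion} of a normal surface is an open embedding into a complete normal surface such that the complement, called the \emph{boundary}, is a simple normal crossing (snc) divisor lying in the smooth locus. It is \emph{minimal} if it dominates no other normal completion. (Co)homology has rational coefficients.

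We use two standard facts about divisors on a projective surface.
\begin{itemize}
\item \emph{Negativity.} If curves $R_i$ have a negative definite intersection matrix and $T=\sum t_iR_i$ satisfies $T\cdot R_i\leq0$ for all $i$, then $T\geq0$.
\item \emph{Zariski's theorem} (see \cite{Fuj83}). An effective Cartier divisor having positive intersection with each of its components is semiample.
\end{itemize}

For divisorially log terminal (dlt) pairs we refer to \cite{KM}. All our pairs $(Y,\Delta)$ consist of a normal projective surface and a $\Q$-divisor with coefficients in $[0,1]$. If $Y$ has quotient singularities and $\Delta$ is a reduced snc divisor in the smooth locus, then the pair is dlt. For any dlt pair the following hold \cite[2.39, 4.11, 4.15, 4.18]{KM}.
\begin{enumerate}[(D1)]
\item $Y$ has only quotient singularities and is $\Q$-factorial. The pair remains dlt when the coefficients of $\Delta$ are lowered.
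\item If $\Delta$ is reduced and $y\in\Delta\cap\Sing Y$, then the minimal resolution of $y$ is a chain of smooth rational curves with self-intersections $\leq-2$ and with discrepancies $>-1$ for the pair. The proper transform of $\Delta$ meets the chain once, transversally, in an end component.
\end{enumerate}
Since all discrepancies are $\geq-1$, we also have:
\begin{enumerate}
\item[(D3)] If $\Delta$ is reduced, then $\kappa(K_Y+\Delta)$ equals $\ovk$ of the smooth locus of $Y\setminus\Delta$.
\end{enumerate}

\subsection{Minimal models}

Let $(Y,\Delta)$ be a dlt pair and let $G_y$ be the local fundamental group of $Y$ at $y$. For a locally closed subset $U\subseteq Y$ put
$$\orb(U)=\chi(U)-\sum_{y\in U}\Bigl(1-\frac1{|G_y|}\Bigr).$$
This number is additive in $U$. We need three general theorems.

\begin{enumerate}[(M1)]
\item \emph{Contraction} (\cite[\S3.7]{KM}, \cite[\S3]{Fjn}). Let $g\colon Y\to Z$ be a morphism to a projective variety, possibly a point. If $K_Y+\Delta$ is negative on a curve contracted by $g$, then some $(K_Y+\Delta)$-negative extremal ray can be contracted by a morphism $\pi\colon Y\to Y'$ over $Z$. There are three possibilities:
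\begin{itemize}
\item $\pi$ is birational, it contracts one irreducible curve $C$, $C^2<0$, and $(Y',\pi_*\Delta)$ is dlt;
\item $\pi$ is a $\PP^1$-fibration over a smooth curve and all fibers are irreducible;
\item $Y$ has Picard number one.
\end{itemize}
\item \emph{Abundance} (\cite{Fuj84}, \cite{Fjn}). If $K_Y+\Delta$ is nef, then it is semiample.
\item \emph{BMY inequality} (\cite[0.1, 7.6]{Lan}). If $\Delta$ is reduced and a positive multiple of $K_Y+\Delta$ is effective, then $(K_Y+\Delta)^2\leq3\orb(Y\setminus\Delta)$.
\end{enumerate}

\begin{lemma}\label{lem:curve}
Let $(Y,\Delta)$ be a dlt pair with $\Delta$ reduced. Let $C\nsubseteq\Delta$ be an irreducible curve meeting $\Delta$, with $C^2<0$ and $(K_Y+\Delta)\cdot C\leq0$. Then $C\cap\Delta$ is a single point and $\orb(C\setminus\Delta)>0$.
\end{lemma}

\begin{proof}
Let $\sigma\colon\wt Y\to Y$ be the minimal resolution. Denoting proper transforms by tildes, write
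$$\sigma^*(K_Y+\Delta+C)=K_{\wt Y}+\wt\Delta+\wt C+M.$$
Every exceptional curve $R$ is smooth and rational with $K_{\wt Y}\cdot R=-2-R^2\geq0$. So by negativity $M\geq T$ for every effective exceptional $\Q$-divisor $T$ such that $K_{\wt Y}+\wt\Delta+\wt C+T$ is non-negative on the components of $T$. In particular $M\geq0$.

Let $R$ be an exceptional curve meeting $\wt C$. We may take $T=\frac12R$, because $(K_{\wt Y}+\frac12R)\cdot R\geq-1$. If $\sigma(R)\in\Delta$, we may also take for $T$ a shortest chain of exceptional curves which starts with $R$ and reaches $\wt\Delta$, because each member of this chain meets the rest of $\wt C+T+\wt\Delta$ at least twice. Thus a point of $\wt C$ contributes to $(\wt\Delta+M)\cdot\wt C$ at least $1$ if it lies over $\Delta$, and at least $\frac12$ if it lies over $\Sing Y$. Now
$$0>(K_Y+\Delta+C)\cdot C=2p_a(\wt C)-2+(\wt\Delta+M)\cdot\wt C.$$
Hence $\wt C\cong\PP^1$, exactly one of its points lies over $\Delta$, and at most one other point lies over $\Sing Y$. So $C\setminus\Delta$ is a bijective image of $\C^1$ containing at most one singular point $y$ of $Y$, and $\orb(C\setminus\Delta)$ equals $1$ or $1/|G_y|$.
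\end{proof}

\section{Topology and singularities}\label{sec:topology}

\subsection{Affineness}

\begin{proposition}\label{prop:affine}
Every $\Q$-homology plane $S'$ is affine.
\end{proposition}

\begin{proof}
Let $S\to S'$ be a resolution with exceptional divisor $E$, and let $\ov S$ be a smooth projective completion of $S$ with snc boundary $D$. For $k\geq2$ we have $H^k(S,E)=H^k(S',\Sing S')=0$. Hence $H^2(S)\to H^2(E)$ is injective and $H^3(S)=H^4(S)=0$. By duality $H^0(\ov S,D)=H^1(\ov S,D)=0$, so $D$ is non-empty and connected.

Let $H$ be ample on $\ov S$ and let $N$ be the $\Q$-divisor supported on $E$ for which $H+N$ is orthogonal to all components of $E$. By negativity $N\geq0$. The class of $H+N$ vanishes in $H^2(E)$, hence in $H^2(S)$. The kernel of $H^2(\ov S)\to H^2(S)$ is spanned by the components of $D$, so $H+N\equiv A_+-A_-$, where $A_\pm$ are effective $\Q$-divisors supported on $D$ without common components. This class is positive on every irreducible curve not contained in $E$. Therefore all such curves meet $D$, and $A_+$ is non-zero and positive on its own components.

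If an effective divisor $A$ is positive on its components and an irreducible curve $C\nsubseteq A$ meets $A$, then $nA+C$ is positive on its components for $n\gg0$. Starting from $A_+$ and using the connectedness of $D$, we get such a divisor $A$ with support $D$. By Zariski's theorem a multiple of $A$ defines a birational morphism onto a normal projective surface. It contracts exactly the components of $E$, and $D$ is the preimage of the support of an ample divisor. So the image of $S$, which is $S'$, is affine.
\end{proof}

\subsection{The minimal model of the smooth locus}

From here to the end of section \ref{ssec:cone}, $S'$ is a normal affine surface with $\chi(S')\leq1$ whose set $\Sigma$ of non-quotient singular points is non-empty. By Proposition \ref{prop:affine} this includes all non-logarithmic $\Q$-homology planes.

\begin{proposition}\label{prop:model}
The surface $S'$ has a unique singular point $p$. There is a dlt pair $(Y,D+E)$, with $D$ and $E$ reduced, non-zero and disjoint, such that:
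\begin{enumerate}[(i)]
\item there is a proper birational morphism $Y\setminus D\to S'$ which is an isomorphism over $S_0$ and whose fiber over $p$ is $E$,
\item $K_Y+D+E$ is semiample and $(K_Y+D+E)^2=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a projective normal completion of $S'$. Its boundary $D$ is connected, because $S'$ is affine. Resolve the points of $\Sigma$, and no others, so that the reduced exceptional divisor $E$ is snc. We get a dlt pair $(Y,\Delta)$, $\Delta=D+E$, which satisfies the following condition with $W=S'$.
\begin{itemize}
\item[$(*)$] $D$ is non-empty, connected and disjoint from $E$. There is a proper birational morphism $\epsilon\colon Y\setminus D\to W$ onto an open set $W\subseteq S'$ containing $\Sigma$, such that $\epsilon^{-1}(\Sigma)=E$ and $\epsilon$ is an isomorphism over $W\setminus\Sigma$.
\end{itemize}
Under $(*)$ the intersection matrix of $E$ is negative definite. Also, since $S'$ contains no complete curves, every irreducible curve on $Y$ not contained in $E$ meets $D$.

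Suppose that $(*)$ holds and $K_Y+\Delta$ is not nef. Apply (M1) with $Z$ a point. As $E\neq0$, the Picard number is not one. Nor do we get a fibration with irreducible fibers: its general fiber $F$ would meet both $D$ and $E$, which gives $(K_Y+\Delta)\cdot F\geq0$. So a single curve $C$ is contracted. We check that the new pair satisfies $(*)$.

If $C\subseteq D$, then $C\neq D$. Otherwise $Y\setminus D$ would be the complement of a point in a normal projective surface and would have only constant regular functions. So $C$ goes to a point of the new $D$, and $Y\setminus D$ does not change.

If $C\subseteq E$, then $\epsilon$ factors through the contraction. The curve $C$ is not a whole fiber of $\epsilon$. Otherwise, by Zariski's main theorem and (D1), $\epsilon(C)$ would be a smooth point or a quotient singularity. So $C$ goes to a point of the new $E$, and $W$ does not change.

If $C\nsubseteq\Delta$, then $C$ meets $D$. By Lemma \ref{lem:curve} it misses $E$, and $\orb(C\setminus\Delta)>0$. So $(*)$ holds with $W$ replaced by $W\setminus\epsilon(C\setminus D)$, and $\orb(Y\setminus\Delta)$ strictly decreases.

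The Picard number drops at each step, so we reach a pair satisfying $(*)$ with $K_Y+\Delta$ nef. By (M2) this divisor is semiample, and (M3) gives
$$0\leq\tfrac13(K_Y+\Delta)^2\leq\orb(Y\setminus\Delta)\leq\chi(S')-\#\Sigma-\sum_{y\in S'\setminus\Sigma}\Bigl(1-\frac1{|G_y|}\Bigr)\leq0.$$
All four inequalities are therefore equalities. The first gives (ii). The last shows that $\Sing S'=\Sigma$ is one point. The third shows that no curve $C\nsubseteq\Delta$ was contracted, so $W=S'$ and (i) holds.
\end{proof}

\section{Non-logarithmic planes}\label{sec:nonlog}

\subsection{Existence of the ruling}

We fix $(Y,D+E)$ as in Proposition \ref{prop:model} and put $\Delta=D+E$.

\begin{proposition}\label{prop:ruling}
There is a $\PP^1$-fibration $\pi\colon Y\to B$ over a smooth projective curve such that all fibers are irreducible and $D$ and $E$ are sections.
\end{proposition}

\begin{proof}
Let $g\colon Y\to Z$ be the surjective morphism with connected fibers defined by a multiple of $K_Y+\Delta$. Since $(K_Y+\Delta)^2=0$, we have $\dim Z\leq1$. Every irreducible curve not contained in $E$ meets $D$, so $g(D)=Z$. A fiber of $g$ through a point of $E$ is thus connected and not contained in $E$. Hence it contains an irreducible curve $C_0\nsubseteq E$ which meets $E$.

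By negativity there is an effective $\Q$-divisor $N$ with support $E$ which is negative on every component of $E$. Scale it so that $N\leq E$. The pair $(Y,\Delta-N)$ is dlt, and
$$(K_Y+\Delta-N)\cdot C_0=-N\cdot C_0<0.$$
Let $\pi$ be a contraction over $Z$ given by (M1) for this pair, and let $C$ be an irreducible curve contracted by $\pi$. Then $(K_Y+\Delta)\cdot C=0$ and $N\cdot C>0$. The second condition says that $C$ meets $E$ and is not contained in it. It follows that $C\nsubseteq\Delta$ and that $C$ meets $D$ as well. By Lemma \ref{lem:curve}, $C^2\geq0$, so $\pi$ is not birational.

The Picard number of $Y$ is not one, so $\pi$ is a $\PP^1$-fibration with irreducible fibers. We have just seen that each fiber meets both $D$ and $E$ and is contained in neither. A general fiber $F$ satisfies $(D+E)\cdot F=-K_Y\cdot F=2$. Thus $D$ and $E$ are sections.
\end{proof}

\subsection{The cone and its properties}\label{ssec:cone}

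Let $t$ be a coordinate on the generic fiber of $\pi$ with a zero on $E$ and a pole on $D$. Since the fibers are irreducible,
$$\dv t=E-D+\pi^*Q$$
for a $\Q$-divisor $Q$ on $B$. Intersecting with $D$ and with $E$ gives $\deg Q=D^2=-E^2>0$.

\begin{lemma}\label{lem:ring}
$\OO(S')=\bigoplus_{n\geq0}H^0(B,\lfloor nQ\rfloor)\,t^n$.
\end{lemma}

\begin{proof}
We have $\OO(S')=\OO(Y\setminus D)\subseteq\C(B)[t]$. For $f_n\in\C(B)^*$ and $n\geq0$ the divisor of $f_nt^n$ on $Y\setminus D$ is $nE+\pi^*(\dv f_n+nQ)$. So $f_nt^n$ is regular there if and only if $\dv f_n+nQ\geq0$.

By induction on the number of terms, it remains to show that the lowest term $f_nt^n$ of a non-zero regular function $f$ is regular. On $Y\setminus D$ the $\Q$-Cartier divisor
$$\dv(f/t^n)+n\pi^*Q=\dv f-nE$$
is effective and does not contain $E$. Its restriction to $E\cong B$ is $\dv f_n+nQ$, which is therefore effective.
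\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Write $Q=\sum_b(a_b/m_b)\,b$ with the fractions in lowest terms and $m_b>0$. Suppose that $B\cong\PP^1$ and at most two of the $m_b$ exceed $1$. Multiplying $t$ by a rational function on $B$, we may assume that $Q$ is supported at the zero and the pole of a coordinate $z$. Then $\OO(S')$ is spanned by monomials in $z^{\pm1}$ and $t$. So $S'$ is toric and $p$ is a quotient singularity, which is false.

Thus $B$ has positive genus or at least three of the $m_b$ exceed $1$. Under this condition the theorem of Bundgaard--Nielsen and Fox \cite{BN,Fox} provides a finite Galois cover $\rho\colon\wt B\to B$ with ramification index exactly $m_b$ over each $b\in B$. Let $G$ be its group. The divisor $\rho^*Q$ is integral, ample and $G$-invariant. Letting $G$ fix $t$, we get an action on the cone
$$V=\Spec\bigoplus_{n\geq0}H^0(\wt B,n\rho^*Q)\,t^n$$
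which permutes the lines. Lemma \ref{lem:ring} gives $V/G=S'$.

The stabilizer of a point of $\wt B$ over $b$ is cyclic of order $m_b$. A generator multiplies a suitable local analytic coordinate $z$ by a primitive $m_b$-th root of unity $\zeta$. It multiplies the coordinate $z^{-a_b}t$ on the corresponding line by $\zeta^{-a_b}$, which is again primitive. So $G$ acts freely on the complement $V_0$ of the vertex, and $V_0\to S_0$ is \'etale. Note that $\wt B$ has positive genus. Otherwise $V$ would be a cyclic quotient of $\C^2$, so the local fundamental group at $p$ would be finite and $p$ would be a quotient singularity \cite{Bri}.

(i) The singular point is unique by Proposition \ref{prop:model}. The grading in Lemma \ref{lem:ring} is non-negative with $\C$ in degree zero. It defines an action of the multiplicative monoid $\C$ on $S'$ in which $0$ maps $S'$ to a point. Restricting the action to $[0,1]$ contracts $S'$.

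(ii) The restriction of $\pi$ to $S_0=Y\setminus\Delta$ is a $\C^*$-ruling. It does not extend to $S'$, since the closures of all its fibers pass through $p$. Let $\Gamma\subseteq S_0$ be any curve isomorphic to $\C^*$. A connected component of its preimage in $V_0$ is a finite \'etale cover of $\C^*$, hence a rational curve, so it maps to a point of $\wt B$. Therefore $\Gamma$ lies in a fiber of $\pi$. So every $\C^*$-ruling of $S_0$ has the same general fibers as $\pi$, and the two coincide.

(iii) The surface $Y\setminus D$ is $\C^1$-ruled, so $\ovk(S')=-\infty$. By (D3) and Proposition \ref{prop:model}(ii), $\ovk(S_0)=\kappa(K_Y+\Delta)\in\{0,1\}$.

(iv) As $D^2>0$, a multiple of $D$ defines a morphism contracting $E$ back to $p$. Perform this contraction and take the minimal resolution of the singular points lying on $D$. By (D2) we get a normal completion $X$ of $S'$ whose boundary consists of the proper transform $\wt D\cong B$ of $D$ and of disjoint chains attached to it. The components of the chains are rational with self-intersections $\leq-2$. Near the boundary the pullback of $K_Y+\Delta$ is $K_X+\wt D+M$, where $M$ is supported on the chains and has coefficients $<1$. If $S'$ is rational, then $B\cong\PP^1$ and
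$$0\leq(K_Y+\Delta)\cdot D=-2+M\cdot\wt D,$$
so there are at least three chains.

It remains to show that every normal completion $X_1$ of $S'$ dominates $X$. Let $X_2\to X_1$ be a shortest sequence of blowups over the boundary for which the induced map $X_2\to X$ is a morphism, and suppose it is non-empty. The last exceptional curve $R$ is a $(-1)$-curve meeting the rest of the boundary in at most two points. It is not contracted in $X$, because the sequence is shortest. The morphism $X_2\to X$ is also a sequence of blowups over the boundary. So the image of $R$ is a rational boundary component with self-intersection $\geq-1$, meeting the rest of the boundary in at most two points. But $X$ has no such component.
\end{proof}

\subsection{The structure theorem}

We now quote the earlier results on logarithmic planes. None of them has been used so far. Let $S'$ be a \emph{logarithmic} singular $\Q$-homology plane.
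\begin{enumerate}[(L1)]
\item $S'$ is rational \cite{GPS}.
\item If $\ovk(S_0)=-\infty$, then $S_0$ has an open subset $U$ which is either $\C^1$-ruled or isomorphic to the complement of a finite set in $\C^2/G$, with $G<GL(2,\C)$ finite, small and non-cyclic. This holds for the smooth locus of any normal affine surface (\cite{MT}, \cite[Ch.~2, \S5]{Miy}).
\item If $S'$ is exceptional, then it is one of the two planes described in Theorem \ref{thm:structure}(2)(c) (\cite[1.4]{PalE}; see \cite[\S7]{PalS} for their description as quotients).
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Proposition \ref{prop:affine}, $S'$ is affine. If it is not logarithmic, then it is birationally ruled by Proposition \ref{prop:ruling} and satisfies (b) by Theorem \ref{thm:cone}(ii). Assume that $S'$ is logarithmic. Then (L1) completes the proof of (1). For (2), by (L2) and (L3) it is enough to treat the following two cases.

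\emph{Case 1: an open set $U\subseteq S_0$ is the complement of a finite set in $\C^2/G$, with $G$ as in} (L2). Both $S'$ and $U$ satisfy rational Poincar\'e duality, so $H^2_c(S')\cong H_2(S')=0$ and $H^3_c(U)\cong H_1(U)=0$. Hence $H^2_c(S'\setminus U)=0$, which means that $S'\setminus U$ is finite. The normal affine surfaces $S'$ and $\C^2/G$ then have the same coordinate ring $\OO(U)$, so they are isomorphic. The ruling $(\C^2\setminus\{0\})/G\to\PP^1/G$ does not extend over the origin, and (b) holds.

\emph{Case 2: an open subset of $S_0$ is $\C^1$-ruled, or $\ovk(S_0)\geq0$ and $S_0$ is $\C^*$-ruled.} Choose a projective normal completion $(Y,D)$ of $S'$ and a resolution $\sigma\colon\ov S\to Y$, isomorphic near $D$, such that the ruling extends to a $\PP^1$-fibration of $\ov S$. For a $\C^*$-ruling we take $\sigma$ to be an isomorphism over $S_0$. Let $E=\sum E_i$ be the exceptional divisor and $F$ a general fiber. Since $S'$ is affine, $F$ meets $D$.

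Suppose $F$ meets $E$. For a $\C^1$-ruling this is impossible if we blow up only outside the ruled open set, because $F$ has just one point outside that set. So we have a $\C^*$-ruling and $F\cdot D=F\cdot E=1$. Quotient singularities are log terminal, so $\sigma^*(K_Y+D)=K_{\ov S}+D+\sum c_iE_i$ with all $c_i<1$. This divisor is negative on $F$. By (D3) we get $\ovk(S_0)=-\infty$, a contradiction.

Thus $E$ is vertical. The fibration descends to a $\C^1$- or a $\C^*$-ruling of $S'$, and (a) holds.
\end{proof}

\end{document}
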